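\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Lang}[1]{\mathcal{L}(#1)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Effective Projections onto Group Shifts\\ to Decide Integer Tiling Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
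\maketitle

\begin{abstract}
\noindent
Translational tilings by a single tile can be forced to be aperiodic, and their existence is
undecidable. We study their linear relaxation: bounded integer-valued solutions $a$ of a
convolution equation $f*a=g$, where $f$ is finitely supported and $g$ is periodic. Greenfeld and
Tao proved that on $\Z^2$ a solvable equation has a periodic solution. They asked whether the same
holds on $\Z^d$, and whether solvability is decidable, the latter being open already on $\Z^2$.
We answer both questions positively, on all finitely generated abelian groups and for finite
systems of equations. The periodic solution can be made to agree with a given solution on any
finite set. Boundedness can be relaxed to sublinear growth, but not to linear growth. We also show
that the annihilator ideal of a bounded integer configuration is radical in every dimension. The
proofs adapt the method of B\'eaur and Kari for group shifts: we show that the bounded integer
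solutions of a linear system, projected modulo $m$, form a group shift that can be effectively
constructed, and that a dense set of its periodic points lifts back to the integers.
\end{abstract}

\section{Introduction}

A finite set $F\subseteq\Z^d$ tiles the grid by translations if the convolution equation
$1_F*a=1$ has a solution $a:\Z^d\to\{0,1\}$. An integer tiling is what one gets by allowing each
translate to be used with any integer multiplicity, positive or negative, as long as the
multiplicities stay bounded. More generally, an integer tiling is a bounded solution $a:G\to\Z$ of
\begin{equation}
\label{eq:tiling}
f*a=g,
\end{equation}
where $G$ is a finitely generated abelian group, $f:G\to\Z$ has finite support and $g:G\to\Z$ is
periodic, that is, invariant under a subgroup of finite index.

For ordinary tilings the basic questions have negative answers. Every tile of $\Z^2$ admits a
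periodic tiling~\cite{bhattacharya}, but this fails in high dimensions~\cite{GTcounter}, and the
existence of a $\{0,1\}$-valued solution of~(\ref{eq:tiling}) is
undecidable~\cite{GTundecidable}. Recent preprints bring aperiodicity and undecidability down to
dimension three~\cite{openai,demaine}. Integer tilings were investigated by Greenfeld and
Tao~\cite{GTvariants}. For $g=0$ they present a theorem of Austin, that a non-zero solution implies
a non-zero periodic one, and they deduce that the existence of a non-zero solution is decidable.
For general $g$ they prove that a solvable equation has a periodic solution when $G$ has rank one
or $G=\Z^2$. They leave two problems open.
\begin{itemize}
\item \cite[Question 1.11]{GTvariants}: Is it decidable whether~(\ref{eq:tiling}) has a bounded
integer solution on $\Z^2$?
\item \cite[Question 1.12]{GTvariants}: If~(\ref{eq:tiling}) has a bounded integer solution on
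$\Z^d$, must it have a periodic integer solution?
\end{itemize}
As they point out, periodicity alone does not give an algorithm. No bound on the values of $a$ is
given, so the compactness argument of Wang~\cite{wang} does not apply.

Here we answer both questions positively, for every $G$ and for finite systems of equations in
several unknowns (Theorems~\ref{thm:periodic} and~\ref{thm:decide}). Finitely many values of the
solution may be prescribed. A solution of sublinear growth is already enough to produce a periodic
one, and this is optimal (Theorem~\ref{thm:sublinear}). On the way we prove that the annihilator
ideal of a bounded integer configuration is radical (Corollary~\ref{cor:radical}), which Kari and
Szabados~\cite{kariszabados} proved in dimension two.

Our approach comes from the work of B\'eaur and Kari~\cite{beaurkari} on group cellular automata.
They start from the theorems of Kitchens and Schmidt~\cite{KS89,KS88} that group shifts are of
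finite type, have dense periodic points, and therefore have decidable languages. To construct a
projection of a group shift they accumulate constraints that the projection satisfies. A chain
condition guarantees that the list eventually becomes complete, and the real work is to find a
test that recognizes this moment. We carry out this plan for a different projection, the
reduction of bounded integer solutions modulo $m$ (Lemma~\ref{lem:main} and
Corollary~\ref{cor:projection}). The constraints are now linear relations. The halting test asks
that the relations found so far be exactly those satisfied by a fixed linear combination of
layers, each periodic along its own subgroup. The layers form a group shift whose points can be
lifted to the integers cell by cell, without losing any periods. In this way both the density of
periodic points and the decidability of the language pass from group shifts to integer solutions
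(Corollary~\ref{cor:localglobal}).

Two tools are borrowed from the tiling literature. One is dilation by the Frobenius congruence,
used in~\cite{tijdeman,szegedy,kariszabados,bhattacharya,GTvariants}. The other is averaging along
periods, used in~\cite{bhattacharya,GTvariants}.

Section~\ref{sec:prelim} fixes the terminology and states the known results that we need.
Section~\ref{sec:systems} treats homogeneous linear systems and contains the main construction.
Section~\ref{sec:tilings} applies it to tiling equations, and then removes the assumption of
boundedness.

\section{Preliminaries}
\label{sec:prelim}

We begin with configurations and linear systems, and then recall what is needed about group shifts
and about modules.

\subsection*{Configurations and linear systems}

A \emph{configuration} over an abelian group $A$ is a function $c:\Z^d\to A$, and $c_{\vec u}$ is
its value in the cell $\vec u$. For a subgroup $H\subseteq\Z^d$, we say that $c$ is
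\emph{$H$-periodic} if $c_{\vec u+\vec h}=c_{\vec u}$ for all $\vec u\in\Z^d$ and $\vec h\in H$.
It is \emph{totally periodic} if this holds for some $H$ of finite index. We write $|\vec u|$ for
the maximum norm. An integer configuration is \emph{sublinear} if $c_{\vec u}/|\vec u|\to0$ as
$|\vec u|\to\infty$. Bounded configurations are sublinear.

The ring $R=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$ acts on configurations by
$(x^{\vec v}c)_{\vec u}=c_{\vec u+\vec v}$. The bounded and the sublinear integer configurations
form $R$-modules. For $g\in R$, the \emph{norm} $\norm g$ is the sum of the absolute values of the
coefficients, so that $\norm{gh}\le\norm g\,\norm h$. The \emph{radius} of $g$ is the largest
$|\vec v|$ such that $x^{\vec v}$ occurs in $g$. For $q\ge1$ the \emph{dilation}
$g^{[q]}=g(x_1^q,\dots,x_d^q)$ has the same norm as $g$. For a prime $p$ we have the Frobenius
congruence
\begin{equation}
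\label{eq:frobenius}
g^{[p]}=g^p+ph\qquad\text{for some }h\in R.
\end{equation}

Let $I_H$ be the ideal generated by the polynomials $x^{\vec h}-1$ for $\vec h\in H$. It is enough
to let $\vec h$ run over generators of $H$. A configuration $c$ is $H$-periodic if and only if
$I_Hc=0$. The quotient $R/I_H$ is the group ring $\Z[\Z^d/H]$. This ring and $\C[\Z^d/H]$ are
\emph{reduced}, that is, they have no non-zero nilpotent elements, because complex characters
separate their elements.

A configuration $c$ over $A^k$ is a column of $k$ configurations $c^{(1)},\dots,c^{(k)}$ over $A$,
and a row $f\in R^k$ acts on it by $fc=\sum_if_ic^{(i)}$. A \emph{system} is a submodule
$J\subseteq R^k$. In algorithms it is given by finitely many generators. We call $c$ a
\emph{solution} of $J$ over $A$ if $J$ is contained in
\[
\Rel(c)=\{f\in R^k \mid fc=0\}.
\]
The set of bounded integer solutions of $J$ is denoted by $\B(J)$. The formula
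$\lambda_c(f)=(fc)_{\vec 0}$ gives a bijection between configurations $c$ over $A^k$ and additive
maps $\lambda_c:R^k\to A$. Under it, the solutions of $J$ correspond to the additive maps
$R^k/J\to A$.

A \emph{pattern} is a function $w:D\to A$ on a finite set $D\subseteq\{1,\dots,k\}\times\Z^d$. So a
pattern may leave some components of a cell unspecified. We write $c|_D$ for the pattern
$(i,\vec u)\mapsto c^{(i)}_{\vec u}$. The \emph{language} $\Lang X$ of a translation invariant set
$X$ of configurations consists of all patterns $c|_D$ with $c\in X$.

\subsection*{Group shifts}

A \emph{group shift} is a translation invariant subgroup of the configurations over a finite group
that is closed in the product topology. We only use the groups $\Z_m^k$, where $\Z_m=\Z/m\Z$.

\begin{theorem}[\cite{KS89}]
\label{thm:KS}
Every group shift $\X$ is defined by finitely many forbidden patterns, and every pattern of
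$\Lang\X$ extends to a totally periodic element of $\X$.
\end{theorem}

As in~\cite{beaurkari}, to give or to construct a group shift means to list such forbidden
patterns.

\begin{corollary}[{\cite{KS88}, \cite[Corollary 1]{beaurkari}}]
\label{cor:language}
Given a group shift $\X$ and a pattern $w$, one can decide whether $w\in\Lang\X$.
\end{corollary}

(Unspecified components are handled by trying their finitely many values.) The solutions of a
system $J$ over $\Z_m$ form a group shift, which we denote by $\X_m(J)$. Its forbidden patterns can
be read off from the generators of $J$.

\subsection*{Modules}

The ring $R$ is Noetherian. The annihilator of an element $y$ of an $R$-module $M$ is the ideal
$\Ann(y)=\{g\in R\mid gy=0\}$. The prime ideals of this form are the \emph{associated primes} of
$M$. We use two standard facts~\cite[Theorem 3.1]{eisenbud}. A non-zero finitely generated module
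has a finite and non-empty set of associated primes. If a prime $\pp$ is minimal among the primes
containing an ideal $I$, then it is associated to $R/I$, so that the module $R/\pp$ embeds in $R/I$.
We also need that linear algebra over $R$ is effective.

\begin{theorem}[\cite{BCM}]
\label{thm:BCM}
Given $f,f_1,\dots,f_n\in R^k$, one can decide whether $f\in Rf_1+\dots+Rf_n$, and one can compute
generators of the module $\{(g_1,\dots,g_n)\in R^n\mid\sum_ig_if_i=0\}$.
\end{theorem}

\section{Algorithms for linear systems}
\label{sec:systems}

Let $\psi_m$ be the projection that reduces every value of an integer configuration or pattern
modulo $m$. Our aim is to construct $\psi_m(\B(J))$. This set is contained in $\X_m(J)$, but it
can be smaller. Since $\B(J)$ is in general not compact, it is not even clear that the projection
is closed.

\begin{example}
\label{ex:simple}
Let $d=k=1$. The bounded integer solutions of $(x-1)^2c=0$ are the constants, whereas modulo $m$
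there is also the solution $c_u=u$. The only bounded integer solution of $(x-2)c=0$ is zero,
whereas modulo $3$ there is also the solution $c_u=2^u$.
\end{example}

We first single out a class of systems for which this discrepancy will not occur, and then show
that every system can be effectively replaced by one in the class.

\subsection*{Layered systems}

We call a system $J\subseteq R^k$ \emph{layered} if the module $R^k/J$ embeds in
\[
P=R/I_{H_1}\oplus\dots\oplus R/I_{H_s}
\]
for some subgroups $H_1,\dots,H_s\subseteq\Z^d$. Equivalently, there is a $k\times s$ matrix $\Phi$
over $R$ such that
\begin{equation}
\label{eq:layered}
J=\{f\in R^k \mid (f\Phi)_j\in I_{H_j}\text{ for }j=1,\dots,s\}.
\end{equation}
In this case $\Phi b$ is a solution of $J$ whenever each \emph{layer} $b^{(j)}$ of $b$ is
$H_j$-periodic.

For a prime ideal $\pp$, let $H(\pp)$ be the subgroup $\{\vec h\mid x^{\vec h}-1\in\pp\}$. We call
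$\pp$ \emph{cyclotomic} if it is minimal among the primes containing $I_{H(\pp)}$.

\begin{lemma}
\label{lem:criterion}
A system $J$ is layered if $M=R^k/J$ has the following two properties.
\begin{enumerate}
\item[(i)] Every associated prime of $M$ is cyclotomic.
\item[(ii)] For every subgroup $H$, if $y\in I_HM$ and $I_Hy=0$ then $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pp$ be an associated prime of $M$ and let $H=H(\pp)$. By (i), the localization
$(R/I_H)_\pp$ is a reduced ring with a single prime ideal. It is therefore a field, namely the
fraction field of $R/\pp$, and $(M/I_HM)_\pp$ is a finite dimensional vector space over it. The
image of $M$ in this space is finitely generated, so after clearing denominators it embeds in some
$(R/\pp)^n$. By (i) again, $R/\pp$ embeds in $R/I_H$. We obtain a homomorphism
$\varphi_\pp:M\to(R/I_H)^n$ with
\[
\ker\varphi_\pp=\{y\in M\mid gy\in I_HM\text{ for some }g\notin\pp\}.
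\]

There are finitely many associated primes, so it remains to see that the intersection of these
kernels is zero. Otherwise it contains an element $y$ whose annihilator is a prime $\pp$. This
prime is associated to $M$, so $gy\in I_{H(\pp)}M$ for some $g\notin\pp$. Also $I_{H(\pp)}gy=0$,
because $I_{H(\pp)}\subseteq\pp$. By (ii) we have $gy=0$, which contradicts $g\notin\Ann(y)$.
\end{proof}

Property (i) will come from dilations. An ideal $\nn$ is \emph{dilation closed} if $g^{[p]}\in\nn$
for all $g\in\nn$ and all primes $p>\norm g$. Since dilations preserve the norm, we then have
$g^{[q]}\in\nn$ for every $q\ge1$ coprime to $\norm g!$. The next lemma is a variant of the
Vandermonde argument of Kari and Szabados~\cite{kariszabados}. It is related to the classical fact
that subvarieties of a torus that are stable under power maps are unions of torsion
cosets~\cite{hindry}.

\begin{lemma}
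\label{lem:primes}
Let $\pp$ be a prime ideal with $\pp\cap\Z=0$ that is not cyclotomic. Then every dilation closed
ideal $\nn\supseteq\pp$ contains a polynomial
\[
n\,(x^{\vec v_1}-1)\cdots(x^{\vec v_t}-1)\qquad\text{with }n\ge1\text{ and }
\vec v_1,\dots,\vec v_t\notin H(\pp).
\]
Consequently, every dilation closed prime $\pp$ with $\pp\cap\Z=0$ is cyclotomic.
\end{lemma}

\begin{proof}
Let $H=H(\pp)$, and let $\overline H$ be the group of vectors having a positive multiple in $H$.
The quotient $\overline H/H$ is finite. Choose a prime $\qq$ with $I_H\subseteq\qq\subsetneq\pp$,
and choose $g\in\pp\setminus\qq$. Write $g=g_0+\dots+g_t$, where the exponents of $g_i$ lie in
$\vec w_i+\overline H$ and these cosets are distinct. Some $g_i$ is outside $\qq$. After
renumbering, and multiplying $g$ by a monomial, we may assume that $g_0\notin\qq$ and
$\vec w_0=\vec0$.

In the domain $R/\qq$, which has characteristic zero, $g_0$ is a non-zero integer combination of
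roots of unity. It thus satisfies a monic integer equation, and one of least degree has a non-zero
constant term. Hence $g'g_0\equiv n\pmod\qq$ for some $g'\in R$ and some integer $n\ge1$.

Let $r=|\overline H/H|\cdot\norm g!$ and $\vec v_i=r\vec w_i$. For $i\ge1$ we have
$\vec v_i\notin H$, since $\vec w_i\notin\overline H$. For every $j\ge0$ the polynomial
$g^{[1+jr]}$ is in $\nn$, and $r\overline H\subseteq H$ gives
\[
g^{[1+jr]}\equiv\sum_{i=0}^tg_i\,x^{j\vec v_i}\pmod{I_H}.
\]
Define $\gamma_j\in R$ by $\prod_{i=1}^t(x^{\vec v_i}-T)=\sum_j\gamma_jT^j$. This polynomial in $T$
vanishes at $T=x^{\vec v_i}$ for $i\ge1$, so
\[
\sum_j\gamma_j\,g^{[1+jr]}\equiv g_0\prod_{i=1}^t(x^{\vec v_i}-1)\pmod{I_H}.
\]
Multiplying by $g'$ and using $I_H\subseteq\qq\subseteq\nn$ proves the first statement. The second
follows by taking $\nn=\pp$, since none of the factors $n$ and $x^{\vec v_i}-1$ is in $\pp$.
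\end{proof}

\subsection*{Relations of bounded configurations}

Property (ii) comes from averaging. We state this for sublinear configurations, for later use.

\begin{lemma}
\label{lem:average}
Let $M$ be an $R$-module of sublinear integer configurations. If $c\in I_HM$ is $H$-periodic then
$c=0$.
\end{lemma}

\begin{proof}
Let $\vec h_1,\dots,\vec h_t$ generate $H$, and write $c=\sum_i(x^{\vec h_i}-1)c^{(i)}$ with
$c^{(i)}\in M$. For $L\ge1$ let $\sigma=\prod_i(1+x^{\vec h_i}+\dots+x^{(L-1)\vec h_i})$. By
periodicity, $\sigma c=L^tc$. On the other hand, by telescoping, $\sigma\cdot(x^{\vec h_i}-1)$ has
norm at most $2L^{t-1}$ and radius $O(L)$. For a fixed cell $\vec u$ this gives
$L^t|c_{\vec u}|\le L^{t-1}\cdot o(L)$ as $L\to\infty$, so $c_{\vec u}=0$.
\end{proof}

\begin{lemma}
\label{lem:bounded}
For every bounded configuration $a$ over $\Z^k$, the system $\Rel(a)$ is layered.
\end{lemma}

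\begin{proof}
The module $R^k/\Rel(a)$ is isomorphic to $M=Ra^{(1)}+\dots+Ra^{(k)}$, which consists of bounded
integer configurations. We apply Lemma~\ref{lem:criterion}. Property (ii) is
Lemma~\ref{lem:average}.

For (i), let $c$ be a bounded integer configuration, let $gc=0$, and let $p>\norm g$ be a prime.
By~(\ref{eq:frobenius}) we have $(g^{[p]})^jc=p^jh^jc$. The values of this configuration are
multiples of $p^j$ of absolute value at most $\norm g^j\max_{\vec u}|c_{\vec u}|$. Therefore
\begin{equation}
\label{eq:nilpotent}
(g^{[p]})^jc=0\qquad\text{for all large }j.
\end{equation}
If $\Ann(c)$ is prime then~(\ref{eq:nilpotent}) shows that it is dilation closed. It contains no
non-zero integer because $c\ne0$, so it is cyclotomic by Lemma~\ref{lem:primes}.
\end{proof}

In the usual dilation lemma~\cite{kariszabados,GTvariants} the admissible primes depend on the size
of the values of the configuration. Our algorithm does not know this size, so it needs the uniform
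version in part (b) below.

\begin{corollary}
\label{cor:radical}
Let $c$ be a bounded integer configuration, in any dimension.
\begin{enumerate}
\item[(a)] If $g$ is a complex Laurent polynomial and $g^nc=0$ for some $n\ge1$, then $gc=0$.
\item[(b)] The ideal $\Ann(c)\subseteq R$ is dilation closed.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:bounded}, the ideal $\Ann(c)$ has the form~(\ref{eq:layered}) with $k=1$. So, for
$g\in R$, we have $gc=0$ if and only if each $g\Phi_j$ is zero in $\C[\Z^d/H_j]$. The same
equivalence holds for complex $g$, as one sees by writing $g=\sum_l\beta_lg_l$ with $g_l\in R$ and
with $\beta_l\in\C$ linearly independent over $\Q$. If $g^nc=0$ then $(g\Phi_j)^n$ is zero in the
reduced ring $\C[\Z^d/H_j]$, and hence so is $g\Phi_j$. This proves (a). Part (b) follows from (a)
and~(\ref{eq:nilpotent}).
\end{proof}

\subsection*{Effective constructions}

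The following lemma is the core of the paper. Part (a) follows the design
of~\cite[Lemma 4]{beaurkari}, with~(\ref{eq:layered}) as the halting test. Part (b) shows that once
the test succeeds no constraint is missing.

\begin{lemma}
\label{lem:main}
Let $J\subseteq R^k$ be a system.
\begin{enumerate}
\item[(a)] One can effectively construct a layered system $J'\supseteq J$ with $\B(J')=\B(J)$.
\item[(b)] If $J$ is layered then $\psi_m(\B(J))=\X_m(J)$ for every $m\ge1$. Moreover, every
pattern of $\Lang{\X_m(J)}$ extends to $\psi_m(a)$ for some totally periodic $a\in\B(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).}
A \emph{step} replaces a system $K\subseteq R^k$ by $K+Rf$, where $f\in R^k$ satisfies one of the
following rules.
\begin{enumerate}
\item[(1)] \emph{Division:} $nf\in K$ for some integer $n\ge1$.
\item[(2)] \emph{Dilation:} $f=g^{[p]}f'$, where $g\in R$, $f'\in R^k$, $gf'\in K$, and
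$p>\norm g$ is a prime.
\item[(3)] \emph{Averaging:} $f\in K+I_HR^k$ and $I_Hf\subseteq K$ for some subgroup $H$.
\end{enumerate}

\begin{claim}
\label{claim:sound}
A step does not change the set of bounded integer solutions.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:sound}]
We must show that $fa=0$ for $a\in\B(K)$. This is clear for rule (1). For rule (2), apply
Corollary~\ref{cor:radical}(b) to $c=f'a$. For rule (3), the configuration $fa$ is $H$-periodic and
lies in $I_H(Ra^{(1)}+\dots+Ra^{(k)})$, so Lemma~\ref{lem:average} applies.
\end{proof}

\begin{claim}
\label{claim:complete}
Some finite sequence of steps leads from $J$ to a layered system.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:complete}]
Since $R^k$ is Noetherian, there is a maximal system $K$ among those reachable from $J$. Every $f$
that satisfies one of the rules for $K$ is then already in $K$. Let $M=R^k/K$, and let $\pp$ be an
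associated prime of $M$. Rule (1) gives $\pp\cap\Z=0$, and rule (2) shows that $\pp$ is dilation
closed. By Lemma~\ref{lem:primes} it is cyclotomic. Rule (3) gives property (ii) of
Lemma~\ref{lem:criterion}. So $K$ is layered.
\end{proof}

The algorithm enumerates all finite sequences of proposed steps from $J$, each with its witnesses
($n$, or $g,f',p$, or $H$), together with all choices of $H_1,\dots,H_s$ and $\Phi$. Subgroups are
given by generators. For each candidate it tests whether the steps are legal, and whether the
resulting system $J'$ equals the right-hand side of~(\ref{eq:layered}). Both tests are effective by
Theorem~\ref{thm:BCM}. Legality amounts to finitely many membership tests. To get generators of the
right-hand side of~(\ref{eq:layered}), we compute the relations between the $k$ rows of $\Phi$ and
the generators of $I_{H_1}\oplus\dots\oplus I_{H_s}$, and keep the first $k$ coordinates. Equality
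of two systems is again a finite number of membership tests. By Claim~\ref{claim:complete} some
candidate passes, and by Claim~\ref{claim:sound} any candidate that passes gives a correct output.

\medskip
\noindent\emph{Part (b).}
Let $P$ and $\Phi$ be as in~(\ref{eq:layered}). We identify $M=R^k/J$ with its image in $P$ under
$f\mapsto f\Phi$. The elements of finite additive order in $P/M$ form a submodule. It is finitely
generated, so it is annihilated by one integer $\kappa\ge1$. It follows that
\begin{equation}
\label{eq:kappa}
M\cap\kappa mP\subseteq mM.
\end{equation}
Indeed, if $z\in P$ and $\kappa mz\in M$, then $z$ has finite order modulo $M$, and so
$\kappa z\in M$.

Let $\iota:\Z_m\to\Z_{\kappa m}$ be the injective homomorphism $t\mapsto\kappa t$, which we also
apply to configurations value by value. Let $\Y$ be the set of configurations $b$ over
$\Z_{\kappa m}^s$ such that each $b^{(j)}$ is $H_j$-periodic and all values of $\Phi b$ are
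multiples of $\kappa$. These conditions are local, additive and translation invariant, so $\Y$ is
a group shift.

\begin{claim}
\label{claim:onto}
For every $c\in\X_m(J)$ there is $b\in\Y$ with $\Phi b=\iota(c)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:onto}]
The additive map $\iota\circ\lambda_c:M\to\Z_{\kappa m}$ vanishes on $mM$. By~(\ref{eq:kappa}) it
defines a map on the image of $M$ in $P/\kappa mP$. The ring $\Z_{\kappa m}$ is injective as a
module over itself, so this map extends to all of $P/\kappa mP$. As an additive map on $P$, the
extension is $\lambda_b$ for a configuration $b$ over $\Z_{\kappa m}^s$ with $H_j$-periodic layers
$b^{(j)}$. For all $f\in R^k$ we have $(f\Phi b)_{\vec0}=\lambda_b(f\Phi)=\iota(\lambda_c(f))$.
Hence $\Phi b=\iota(c)$, and in particular $b\in\Y$.
\end{proof}

\begin{claim}
\label{claim:lift}
For every $b\in\Y$ there is $a\in\B(J)$ with $\iota(\psi_m(a))=\Phi b$. If $b$ is totally periodic
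then $a$ can be chosen totally periodic.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:lift}]
Replace each value of $b$ by its representative in $\{0,\dots,\kappa m-1\}$. This gives a bounded
integer configuration $\hat b$ in which every layer keeps all its periods. By~(\ref{eq:layered}),
$\Phi\hat b$ is an integer solution of $J$. It reduces to $\Phi b$ modulo $\kappa m$, so its values
are divisible by $\kappa$. Then $a=\kappa^{-1}\Phi\hat b$ has the required properties.
\end{proof}

As $\iota$ is injective, the two claims give $\X_m(J)\subseteq\psi_m(\B(J))$, and the other
inclusion is trivial. Finally, consider a pattern $c|_D$ with $c\in\X_m(J)$, and take $b$ from
Claim~\ref{claim:onto}. The pattern $(\Phi b)|_D$ depends on finitely many values of $b$. By
Theorem~\ref{thm:KS}, applied to $\Y$, some totally periodic $b'\in\Y$ has these same values.
Claim~\ref{claim:lift} turns $b'$ into a totally periodic $a\in\B(J)$ with $\psi_m(a)|_D=c|_D$.
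\end{proof}

In Example~\ref{ex:simple}, averaging with $H=\Z$ derives $x-1$ from $(x-1)^2$. From $x-2$,
dilation derives $x^5-2$. The system then contains $30$, and division derives $1$.

We record two consequences. The first is the effective projection that we set out to obtain.

\begin{corollary}
\label{cor:projection}
For a given system $J$ and a given $m\ge1$, the set $\psi_m(\B(J))$ is a group shift that can be
effectively constructed.
\end{corollary}

\begin{proof}
With $J'$ from Lemma~\ref{lem:main}(a), it equals $\X_m(J')$ by Lemma~\ref{lem:main}(b).
\end{proof}

The second says that these group shifts together determine the language of $\B(J)$.

\begin{corollary}
\label{cor:localglobal}
For a system $J$ and an integer pattern $w\in\Z^D$, the following are equivalent.
\begin{enumerate}
\item[(i)] The pattern $w$ extends to a totally periodic integer solution of $J$.
\item[(ii)] The pattern $w$ extends to a bounded integer solution of $J$.
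\item[(iii)] For every $m\ge1$, the pattern $\psi_m(w)$ is in the language of $\psi_m(\B(J))$.
\end{enumerate}
Given $d$, $J$ and $w$, one can decide whether these conditions hold.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii) and (ii) implies (iii). Assume (iii). The restrictions to $D$ of the
totally periodic elements of $\B(J)$ form a subgroup $W\subseteq\Z^D$. By
Lemma~\ref{lem:main}(b), applied to the system $J'$ of Lemma~\ref{lem:main}(a), we have
$w\in W+m\Z^D$ for every $m$. In the finitely generated abelian group $\Z^D/W$, only zero is
divisible by every $m$. So $w\in W$, which is (i).

For the algorithm we run two searches in parallel. One goes through the totally periodic integer
configurations, looking for a solution that extends $w$. The other goes through $m=1,2,\dots$,
using Corollaries~\ref{cor:projection} and~\ref{cor:language} to look for a failure of (iii). By
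the equivalence, exactly one of the searches succeeds.
\end{proof}

\section{Algorithms for integer tilings}
\label{sec:tilings}

We now return to equation~(\ref{eq:tiling}). Its solutions do not form a group, but they become
part of one when the right-hand side is treated as a further unknown.

\subsection*{Tiling systems}

Let $G=\Z^d\times G_0$, where $G_0$ is a finite abelian group. Every finitely generated abelian
group has this form. Convolution is defined by $(f*a)(y)=\sum_{z\in G}f(z)a(y-z)$. A \emph{tiling
system} on $G$ is a finite list of equations
\begin{equation}
\label{eq:system}
f_{i1}*a_1+\dots+f_{ir}*a_r=g_i\qquad(i=1,\dots,l)
\end{equation}
in the unknowns $a_j:G\to\Z$, where the $f_{ij}:G\to\Z$ have finite support and the $g_i:G\to\Z$
are periodic. The $g_i$ are given by a number $n$ such that they are all $n\Z^d$-periodic, together
with their values on $E=\{0,\dots,n-1\}^d\times G_0$. We identify a function $a$ on $G$ with the
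tuple of configurations $a^{(s)}_{\vec u}=a(\vec u,s)$ for $s\in G_0$. It is periodic if and only if
this tuple is totally periodic, and we call it sublinear if all $a^{(s)}$ are sublinear.

\begin{lemma}
\label{lem:homogeneous}
Given a tiling system, one can effectively construct a system $J$ and a pattern $w$ such that the
integer solutions of $J$ that extend $w$ are exactly the tuples $(a_1,\dots,a_r,g_1,\dots,g_l)$ in
which $(a_1,\dots,a_r)$ solves~(\ref{eq:system}).
\end{lemma}

\begin{proof}
Convolution is $R$-linear in the components, as
$(f*a)^{(s)}=\sum_{\vec v,s'}f(\vec v,s')\,x^{-\vec v}a^{(s-s')}$. Introduce new unknowns
$b_1,\dots,b_l:G\to\Z$. Let $J$ express that $\sum_jf_{ij}*a_j-b_i=0$ and that $b_i$ is
$n\Z^d$-periodic, for all $i$. Let $w$ prescribe $b_i=g_i$ on $E$. By periodicity this forces
$b_i=g_i$ everywhere.
\end{proof}

\subsection*{Periodic solutions}

The case $G=\Z^d$ and $l=r=1$ of the next theorem answers \cite[Question 1.12]{GTvariants}.

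\begin{theorem}
\label{thm:periodic}
Suppose that a tiling system on a finitely generated abelian group $G$ has a bounded integer
solution. Then it has a periodic integer solution, which can be chosen to agree with the given
solution on any finite subset of $G$.
\end{theorem}

\begin{proof}
Take $J$ and $w$ from Lemma~\ref{lem:homogeneous}, and enlarge $w$ by the values of the given
solution on the finite set. Then condition (ii) of Corollary~\ref{cor:localglobal} holds, and hence
so does condition (i).
\end{proof}

Austin's theorem is the special case $f*a=0$ with one non-zero value preserved. The range of the
solution cannot in general be preserved.

\begin{example}
Let $F\subseteq\Z^d$ tile the grid, but not periodically~\cite{GTcounter}. By
Theorem~\ref{thm:periodic}, every finite part of a tiling by $F$ extends to a periodic integer
solution of $1_F*a=1$. Such a solution must take a negative value, since a non-negative integer
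solution is the indicator function of a tiling.
\end{example}

\subsection*{Solvability}

The case $G=\Z^2$ and $l=r=1$ of the next theorem answers \cite[Question 1.11]{GTvariants}.

\begin{theorem}
\label{thm:decide}
There is an algorithm that takes a finitely generated abelian group $G$ and a tiling system on $G$,
decides whether the system has a bounded integer solution, and outputs a periodic one if it does.
The same holds when finitely many values of the solution are prescribed.
\end{theorem}

\begin{proof}
Construct $J$ and $w$ by Lemma~\ref{lem:homogeneous}, add the prescribed values to $w$, and run the
algorithm of Corollary~\ref{cor:localglobal}. In the positive case its first search returns a
periodic solution.
\end{proof}

An integer $\ell$ is a \emph{level} of $f$ if $f*a=\ell$ has a bounded integer solution. The levels
form a subgroup of $\Z$.

\begin{corollary}
Given $G$ and a finitely supported $f:G\to\Z$, one can compute a generator of the group of levels
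of $f$.
\end{corollary}

\begin{proof}
The sum $S=\sum_zf(z)$ is a level, as $a=1$ shows. If $S\ne0$, we test the positive divisors of $S$
by Theorem~\ref{thm:decide} and take the least level among them. If $S=0$ then $f*a$ has mean zero
for every periodic $a$, so by Theorem~\ref{thm:periodic} the only level is $0$.
\end{proof}

Theorem~\ref{thm:decide} gives computable bounds on the period and on the values of a smallest
solution. Our proof does not make these bounds explicit.

\begin{question}
For fixed $d$, how large can the least period of an integer solution of $1_F*a=1$ be, in terms of
the diameter of $F\subseteq\Z^d$?
\end{question}

\subsection*{Unbounded solutions}

Some restriction on growth is needed in Theorem~\ref{thm:periodic}. On $\Z$, the equation
$a(u+1)-a(u)=1$ has the solution $a(u)=u$ and no periodic solution. We show that any growth slower
than this is harmless.

\begin{lemma}
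\label{lem:sublinear}
Let $c$ be a sublinear integer configuration. If $\pp=\Ann(c)$ is prime then it is cyclotomic.
\end{lemma}

\begin{proof}
The comparison of size and divisibility that gave~(\ref{eq:nilpotent}) now works only in a box, but
the box is exponentially large. Let $Q(\rho)=\{\vec u\in\Z^d\mid|\vec u|\le\rho\}$. Let $\nn$ be the
set of $g\in R$ for which there is $\theta>1$ such that $g^jc$ vanishes on $Q(\theta^j)$ for all
large $j$. Clearly $\pp\subseteq\nn$. The constants in the $O$-notation below do not depend on $j$.

\begin{claim}
\label{claim:ideal}
The set $\nn$ is a dilation closed ideal.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:ideal}]
Let $g\in\nn$ with constant $\theta$, let $\eta>0$, and let $1<\theta_1<\theta^\eta$.
Multiplication by a polynomial shrinks a box of zeros by at most the radius of the polynomial.
Hence, for all large $j$,
\begin{equation}
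\label{eq:shrink}
g'g^ic\text{ vanishes on }Q(\theta_1^j)\text{ whenever }i\ge\eta j\text{ and }g'\in R
\text{ has radius }O(j).
\end{equation}
Applied to $(hg)^j=h^jg^j$, this shows that $hg\in\nn$ for all $h\in R$. Applied with $\eta=1/2$ to
the terms of the binomial expansion of $(g_1+g_2)^j$, it shows that $\nn$ is closed under sums.

Now let $p>\norm g$ be a prime. Choose first $\eta\in(0,1)$ and then
$\theta_1\in(1,\theta^\eta)$ so small that $\norm g\,\theta_1<p^{1-\eta}$.
By~(\ref{eq:frobenius}),
\[
(g^{[p]})^jc=\sum_{i=0}^j\binom ji\,p^{j-i}h^{j-i}g^{pi}c.
\]
For large $j$, the terms with $i\ge\eta j$ vanish on $Q(\theta_1^j)$ by~(\ref{eq:shrink}). The other
terms are all divisible by a common power of $p$ that is at least $p^{(1-\eta)j}$. On
$Q(\theta_1^j)$ the left-hand side is $O(\norm g^j\theta_1^j)$, because $c$ grows at most linearly
and $(g^{[p]})^j$ has radius $O(j)$. So the left-hand side vanishes there for large $j$, that is,
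$g^{[p]}\in\nn$.
\end{proof}

To pass from boxes to the whole grid we use an estimate on finite differences. For a function $y$
of one variable, write $\Delta y(z)=y(z+1)-y(z)$.

\begin{claim}
\label{claim:newton}
Let $1\le e\le L$ be integers, and let $y$ be a real polynomial of degree less than $j$ with
$|y(iL)|\le Y$ for $i=0,\dots,j-1$. Then $|\Delta^ey(0)|\le2^j(j/L)^eY$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:newton}]
Newton interpolation gives $y(z)=\sum_{i<j}\beta_i\binom{z/L}{i}$ with $|\beta_i|\le2^iY$. The
binomial coefficient is the product of the linear factors $(z/L-n+1)/n$ for $n=1,\dots,i$. On
$[0,L]$ each factor has absolute value at most $1$ and slope at most $1/L$. So the $e$-th derivative
of $y$ is at most $2^j(j/L)^eY$ in absolute value on $[0,L]$. By the mean value theorem for
differences, $\Delta^ey(0)$ is the value of this derivative at a point of $[0,e]$.
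\end{proof}

\begin{claim}
\label{claim:exact}
If $g=(x^{\vec v_1}-1)\cdots(x^{\vec v_t}-1)$ is in $\nn$, then $g^ec=0$ for some $e\ge1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:exact}]
Let $\theta$ be the constant of $g$, let $\Delta_i=x^{\vec v_i}-1$, and let $\delta$ bound all
$|\vec v_i|$. Fix $e$ with $\theta^{e/2}>2^{t+1}\theta$. For large $j$, put
$L=\lceil\theta^{j/2}\rceil$ and $\rho_i=\theta^j-ijL\delta$. We show by induction on
$i=0,\dots,t$ that
\begin{equation}
\label{eq:induction}
\Delta_1^e\cdots\Delta_i^e\,\Delta_{i+1}^j\cdots\Delta_t^j\,c\quad\text{vanishes on }Q(\rho_i).
\end{equation}
The case $i=0$ is the assumption $g\in\nn$. For $i\ge1$, let
$c'=\Delta_1^e\cdots\Delta_{i-1}^e\Delta_{i+1}^j\cdots\Delta_t^jc$ and let $\vec u\in Q(\rho_i)$.
The cells $\vec u+z\vec v_i$ for $z=0,\dots,jL$ lie in $Q(\rho_{i-1})$, where $\Delta_i^jc'$
vanishes. So on this range $y(z)=c'_{\vec u+z\vec v_i}$ agrees with a polynomial of degree less
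than $j$, and its values there are $O(2^{tj}\theta^j)$. Claim~\ref{claim:newton} gives
\[
|(\Delta_i^ec')_{\vec u}|=|\Delta^ey(0)|=O\bigl(j^e\,(2^{t+1}\theta^{1-e/2})^j\bigr),
\]
uniformly in $\vec u$. For large $j$ this is less than $1$. The left-hand side is an integer, so it
is zero, which proves~(\ref{eq:induction}). For $i=t$ the configuration
in~(\ref{eq:induction}) is $g^ec$. It does not depend on $j$, and $\rho_t\to\infty$ as
$j\to\infty$.
\end{proof}

Suppose now that $\pp$ is not cyclotomic. We have $\pp\cap\Z=0$ since $c\neq0$. By
Claim~\ref{claim:ideal} and Lemma~\ref{lem:primes}, there are $n\ge1$ and a product $g$ of binomials
$x^{\vec v_i}-1\notin\pp$ with $ng\in\nn$. The definition of $\nn$ gives $g\in\nn$, and
Claim~\ref{claim:exact} gives $g^e\in\pp$. This is impossible since $\pp$ is prime.
\end{proof}

\begin{theorem}
\label{thm:sublinear}
Theorems~\ref{thm:periodic} and~\ref{thm:decide} remain true with ``sublinear'' in place of
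``bounded''.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:homogeneous} it is enough to show the following: if $a$ is a sublinear integer
solution of a system $J\subseteq R^k$, then every pattern $a|_D$ extends to a totally periodic
integer solution of $J$. Let $K=\Rel(a)$, so that $J\subseteq K$. The module $R^k/K$ is isomorphic
to a module of sublinear integer configurations. By Lemmas~\ref{lem:sublinear}
and~\ref{lem:average} it has both properties of Lemma~\ref{lem:criterion}, so $K$ is layered.
Lemma~\ref{lem:main}(b) then gives $\psi_m(a)\in\X_m(K)=\psi_m(\B(K))$ for every $m$. By
Corollary~\ref{cor:localglobal}, the pattern $a|_D$ extends to a totally periodic integer solution
of $K$, and this is also a solution of $J$.
\end{proof}

Commutativity was essential in the Frobenius congruence and in the use of associated primes, and we
do not know how far it can be relaxed.

\begin{question}
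Do Theorems~\ref{thm:periodic} and~\ref{thm:decide} hold on the discrete Heisenberg group, or on all
polycyclic groups?
\end{question}

\section{Conclusions}

The aperiodicity~\cite{GTcounter,openai} and the undecidability~\cite{GTundecidable,demaine} of
translational tilings depend on the multiplicities being non-negative. Once negative multiplicities
are allowed, the equations behave like group shifts in every dimension and for any number of tiles:
periodic solutions are dense, and the language is decidable. This was previously known only in
part, with periodicity for a single equation in rank one, on $\Z^2$, or with right-hand side zero,
and decidability in the last case~\cite{GTvariants}. The link to group shifts is the projection
modulo $m$, which can be constructed by the accumulate-and-test method of~\cite{beaurkari} even
though the alphabet is infinite.

Our algorithm is an unbounded search, and we make no claim about its complexity. Explicit bounds on
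the periods, and the extension to non-commutative groups, are left open.

\end{document}
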